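\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Statistical Distance For Chaotic Maps In Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Johal observed that the invariant density of the logistic map reproduces
Wootters' statistical distance for a coin. This letter extends the observation
to any number of outcomes. We give an explicit rational map of the
$n$-dimensional probability simplex which is expanding and exponentially
mixing, and whose orbits reproduce Wootters' distance exactly. For $n\ge2$ no
noninvertible $C^2$ map can do this. More generally, a simple polytope of
probability distributions carries a noninvertible $C^2$ map preserving its
statistical volume if and only if it is combinatorially a prism, and an
expanding one if and only if it is combinatorially a cube.
\end{abstract}
\newpage

How far apart two states are can be measured by how easily they are told apart.
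For probability distributions this idea goes back to Fisher \cite{F22}. Wootters
\cite{W81} based it on a count of distinguishable states, and Braunstein and
Caves \cite{BC94} carried it over to density matrices. A chaotic map offers
another yardstick, the time that an orbit spends between two points. Johal
\cite{J98} noticed that for the map $x\mapsto4x(1-x)$ this is proportional to
Wootters' distance, and asked for an extension to higher dimensions. Gomez,
Portesi and Lamberti \cite{GPL17} developed the associated metric spaces, again
for one-dimensional maps.

Several relatives of the logistic map in more variables are known. The Chebyshev
maps of Veselov \cite{V91} and of Hoffman and Withers \cite{HW88} fold regions
modelled on flat simplices, whereas Wootters' simplex is positively curved.
Luki\'c \cite{L13} found polynomial folding maps of the triangle of
probabilities and studied their ergodic properties numerically. Panti \cite{P08}
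studied a piecewise linear tent map on the simplex of every dimension.

In this letter we extend Johal's distance to the simplex and show that it equals
Wootters' distance for exactly one invariant measure (Theorem 1). We then give a
logistic map with this measure in every dimension (Theorem 2). Finally, we
determine the state spaces on which such a map can be smooth (Theorem 3).

We first recall the statistical distance. Let $\Delta$ be the simplex of
probability vectors $p=(p_0,\dots,p_n)$, $n\ge1$. Wootters' line element is
$ds^2=\sum dp_i^2/4p_i$. The substitution $a_i=\sqrt{p_i}$ identifies $\Delta$
isometrically with the positive part of the unit sphere $S^n$, so that
\begin{equation}
d(x,y)=\arccos\sum_i\sqrt{x_iy_i}.
\end{equation}
The normalized volume $\mu$ of this metric has density proportional to
$\prod p_i^{-1/2}$. For $n=1$ it is the invariant measure of the logistic map.

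On a line, a point lies between two others when it sees them under the angle
$\pi$. This suggests averaging the angle under which an orbit sees two points.
For $s,a,b\in S^n$ let $\angle_s(a,b)\in[0,\pi]$ be the angle between the
projections of $a$ and $b$ on $s^\perp$, taken as zero if either projection
vanishes. For a map $g$ of $\Delta$ and a starting point $q$, define
\begin{equation}
V(q;x,y)=\frac1{2^{n+1}}\sum_s\angle_s(\sqrt x,\sqrt y),\qquad
d'(x,y)=\lim_{\tau\to\infty}\frac1\tau\sum_{t<\tau}V(g^tq;x,y),
\end{equation}
where $s$ runs over $(\pm\sqrt{q_0},\dots,\pm\sqrt{q_n})$. For $n=1$, $V$ equals
$\pi/2$ when $q$ is between $x$ and $y$ and zero otherwise, so $d'$ is $\pi/2$
times Johal's distance. For $n\ge2$ the definition uses the angles of the sphere
where Johal used the order of the line.

The function $V$ is bounded, and continuous in $q$ away from $x$ and $y$. Hence,
if the orbit is equidistributed for a measure $\nu$ without atoms, then $d'$
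equals $d_\nu=\int V\,d\nu$ for all pairs of points.

\medskip\noindent{\bf Theorem 1.} {\it Let $\nu$ be a probability measure on
$\Delta$ without atoms. Then $d_\nu$ is a pseudometric, and $d_\nu=d$ if and
only if $\nu=\mu$.}

\medskip\noindent{\it Proof.} We use Crofton's formula, as in Busemann's
construction of metrics from measures on hyperplanes \cite{B76,K14}. Let
$\tilde\nu$ be the lift of $\nu$ to $S^n$ with independent random signs. Choose
$s$ with law $\tilde\nu$ and then a uniform unit vector $w\perp s$. Let $\sigma$
be the law of $w$. Given $s$, the hyperplane $w^\perp$ separates $a$ from $b$
with probability $\angle_s(a,b)/\pi$. Since $\nu$ has no atoms,
$\sigma(a^\perp)=0$ for every $a$. Thus $d_\nu(x,y)=D(\sqrt x,\sqrt y)$, where
\begin{equation}
D(a,b)=\frac\pi2\Big(1-\int{\rm sgn}\langle w,a\rangle\,
{\rm sgn}\langle w,b\rangle\,d\sigma(w)\Big).\label{crofton}
\end{equation}
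This is a pseudometric on $S^n$, additive along arcs of great circles shorter
than $\pi$. If $\nu=\mu$, then $\sigma$ is uniform and $D$ is the spherical
distance.

Conversely, let $d_\nu=d$. By symmetry $D$ is the spherical distance within each
closed orthant, and by additivity for all nonantipodal pairs. By the Funk--Hecke
theorem, the kernel ${\rm sgn}\langle w,a\rangle$ multiplies each odd spherical
harmonic by a nonzero constant, and averaging over $s^\perp$ multiplies each
even one by a nonzero constant \cite[Sec.~3.4]{G96}. Integrate (\ref{crofton})
against odd harmonics in $a$ and in $b$. The first fact shows that $\sigma$
agrees with the uniform measure on products of two odd polynomials. These span
the even polynomials on $S^n$, and $\sigma$ is even, so $\sigma$ is uniform. By
the second fact $\tilde\nu$ is uniform. $\Box$

\medskip
We now apply this to the map
\begin{equation}
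f(p)=\Big(\frac{(p_0-p_1)^2}{p_0+p_1},\;p_2,\dots,p_n,\;
\frac{4p_0p_1}{p_0+p_1}\Big),\label{map}
\end{equation}
with both fractions set to zero when $p_0+p_1=0$. For $n=1$ it is the logistic
map. In general it applies the logistic map to the conditional probabilities of
the first two outcomes and then relabels. It is thus a deterministic counterpart
of the pair updates in the Gibbs sampler on the simplex \cite{S14}. We compare
it with Panti's tent map
\begin{equation}
T(p)=\big(|p_0-p_1|,\;p_2,\dots,p_n,\;2\min(p_0,p_1)\big).
\end{equation}
Call a map $g$ {\it expanding} if there are $m\ge1$ and $\lambda>1$ such that
$d(g^mx,g^my)\ge\lambda\,d(x,y)$ for every $x$ and all $y$ in some neighbourhood
of $x$. Then $g^m$ multiplies the length of every curve by at least $\lambda$.

\medskip\noindent{\bf Theorem 2.} {\it For every $n\ge1$ the map $f$ has the
following properties.

{\rm(a)} It is Lipschitz for $d$, and expanding with $m=n^2$.

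{\rm(b)} It preserves $\mu$, and there is $\theta=\theta(n)<1$ such that, for $A$
Lipschitz with respect to $d$ and $B\in L^1(\mu)$,
\begin{equation}
\Big|\int A\,(B\circ f^t)\,d\mu-\int A\,d\mu\int B\,d\mu\Big|
\le\frac\pi2\,\theta^{\lfloor t/n^2\rfloor}\,{\rm Lip}(A)\int|B|\,d\mu .
\label{mix}
\end{equation}
For Lebesgue almost every starting point, $d'(x,y)=d(x,y)$ for all $x,y$.

{\rm(c)} Its transfer operator maps polynomials to polynomials without raising
the degree.

{\rm(d)} There is a homeomorphism $\Phi$ of $\Delta$ with
$f\circ\Phi=\Phi\circ T$ which carries normalized Lebesgue measure to $\mu$.}

\medskip\noindent{\it Proof.} Write $(a_0,a_1)=r(\cos\phi,\sin\phi)$. On the
sphere, (\ref{map}) reads
\begin{equation}
a\mapsto(r|\cos2\phi|,\;a_2,\dots,a_n,\;r\sin2\phi).
\end{equation}
So $f$ maps each of the halves $p_0\ge p_1$ and $p_0\le p_1$ homeomorphically
onto $\Delta$. Call the inverses $h_0$ and $h_1$. They preserve the interior of
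$\Delta$ and are smooth there. If $v$ is a tangent vector and $\omega$ is its
component in the direction of $\phi$, the image $v'$ satisfies
\begin{equation}
|v'|^2=|v|^2+3\omega^2.\label{norm}
\end{equation}
Hence $f$ is $2$-Lipschitz, while $h_0$ and $h_1$ are $1$-Lipschitz with
Jacobian $1/2$.

We claim that every composition of $n^2$ of the $h_j$ is $\theta$-Lipschitz, for
some $\theta<1$. The open orthant is geodesically convex, so it suffices to
bound the derivative there. If there is no such bound, we can find orbit
segments of $n^2$ steps, carrying tangent vectors whose length starts at $1$ and
ends arbitrarily close to $1$. Pass to a subsequence along which all points,
vectors and angles $\phi$ converge. By (\ref{norm}), $\omega=0$ at every step in
the limit.

In this limit put $c_i=(a_i,v_i)\in\mathbb R^2$. At every time the list
$(c_0,\dots,c_n)$ spans $\mathbb R^2$, because $a$ and $v$ are orthonormal.
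Since $\omega=0$, each step has the form
\begin{equation}
(c\cos\phi,\;c\sin\phi,\;c_2,\dots,c_n)\mapsto
(\pm c\cos2\phi,\;c_2,\dots,c_n,\;c\sin2\phi)
\end{equation}
for some $c\in\mathbb R^2$. Such a step never increases the number of nonzero
entries. Call it a merger if $c\ne0$ and $\cos2\phi=0$. A merger lowers that
number by one. The number lies between $2$ and $n+1$, so there are at most $n-1$
mergers, and some $n$ consecutive steps contain none. In each of these steps the
first two entries are multiples of the new first entry. The entries
$c_1,\dots,c_n$ present at the start of the run reach the second place in turn.
So the whole starting list consists of multiples of one vector, a contradiction.

The images of $\Delta$ under the compositions in the claim form a finite closed
cover. Any point close to $x$ lies in one of them together with $x$. This gives
(a), with $\lambda=1/\theta$.

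The rest of (b) is the usual argument for contracting branches \cite{H81}. Put
$LA=\frac12(A\circ h_0+A\circ h_1)$. The Jacobians give
$\int A\,(B\circ f)\,d\mu=\int(LA)\,B\,d\mu$, so $\mu$ is invariant and $L$ is
the transfer operator. By the claim,
${\rm Lip}(L^tA)\le\theta^{\lfloor t/n^2\rfloor}{\rm Lip}(A)$. As $\Delta$ has
diameter $\pi/2$, this proves (\ref{mix}). In particular $\mu$ is ergodic. It is
equivalent to Lebesgue measure, so almost every orbit is equidistributed for
$\mu$, and Theorem 1 gives $d'=d$.

For (c), the points $h_0(q)$ and $h_1(q)$ differ by the exchange of $p_0$ and
$p_1$. Both satisfy $p_0+p_1=q_0+q_n$, $4p_0p_1=q_n(q_0+q_n)$ and $p_i=q_{i-1}$
for $i\ge2$. A polynomial symmetric in $p_0,p_1$ therefore becomes a polynomial
in $q$ of no greater degree.

For (d), let $b_0,b_1$ be the inverse branches of $T$. Consider the continuous
maps $\Phi$ of $\Delta$ that send each facet into itself. Replace such a map by
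$h_j\circ\Phi\circ T$ on the $j$th half. The two definitions agree on $p_0=p_1$,
because $T$ sends this set to the facet $q_0=0$, where $h_0=h_1$. The new map
again preserves each facet, as the formulas show. By the claim, repeating this
operation converges uniformly to a map with $\Phi\circ b_j=h_j\circ\Phi$.

Panti \cite[Sec.~2]{P08} proved that the diameters of the images of $\Delta$
under $t$-fold compositions of the $b_j$ tend uniformly to zero. So the same
construction gives $\Psi$ with $\Psi\circ h_j=b_j\circ\Psi$. Now $\Phi\Psi$
commutes with the $h_j$ and hence preserves all their iterated images, whose
diameters tend to zero. Thus $\Phi\Psi={\rm id}$, and likewise
$\Psi\Phi={\rm id}$. Finally, the image $\nu$ of normalized Lebesgue measure
satisfies $\int A\,d\nu=\int L^tA\,d\nu\to\int A\,d\mu$ for Lipschitz $A$, so
$\nu=\mu$. $\Box$

\medskip
For $n=1$, $\Phi$ is the familiar substitution $x=\sin^2(\pi y/2)$. For $n\ge2$
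it makes the volume Euclidean, but the distance remains curved. That some
continuous conjugate of $T$ preserves $\mu$ already follows from the theorem of
Oxtoby and Ulam \cite{OU41}. The point of Theorem 2 is the rational formula and
its behaviour with respect to $d$.

The map (\ref{map}) is smooth only for $n=1$, and we next explain why. It is
natural to do so for a wider class of state spaces. Let $P\subset\mathbb R^n$ be
a simple polytope, that is, one in which every vertex lies on exactly $n$
facets. Write its facets as $F_i=\{\ell_i=0\}$, $1\le i\le N$, with affine
functions $\ell_i\ge0$ scaled so that $\sum\ell_i=1$. Each point of $P$ is then
a probability distribution. The line element $\sum d\ell_i^2/4\ell_i$ defines a
distance $d_P$ and a normalized volume $\mu_P$, whose density is a smooth
positive multiple of $\prod\ell_i^{-1/2}$. Call $g:P\to P$ {\it admissible} if
it is $C^2$ up to the boundary and preserves a probability measure $\nu$ with
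$C^{-1}\mu_P\le\nu\le C\mu_P$ for some $C$. A {\it prism} is a product of an
interval and a polytope.

\medskip\noindent{\bf Theorem 3.} {\it A simple polytope $P$ has a noninjective
admissible map if and only if it is combinatorially equivalent to a prism. It
has an admissible map that is expanding for $d_P$ if and only if it is
combinatorially equivalent to a cube. In both cases the map can be chosen to be
$C^\infty$ and to preserve $\mu_P$ itself.}

\medskip\noindent{\it Proof.} For $x\in P$ let $I(x)=\{i:\ell_i(x)=0\}$. Complete
the $\ell_i$, $i\in I(x)$, to an affine coordinate system by functions $u$. In
the {\it root coordinates} $(\sqrt{\ell_i},u)$ the line element is smooth and
nondegenerate near $x$. Let $Z$ be the set of $a\in\mathbb R^N$ with
$(a_i^2)=(\ell_i(x))$ for some $x=\pi(a)\in P$. It is a closed connected
Riemannian manifold made of $2^N$ mirror copies of $P$, with local coordinates
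$(a_i,u)$; compare \cite{DJ91}. The projection $\pi:Z\to P$ is smooth. We write
$E^\circ$ for the relative interior of a face $E$.

\smallskip
{\it Step 1: inverse branches.} Let $g$ be admissible, and put
$\hat g=g\circ\pi$ and $U_j=\ell_j\circ\hat g$. Each $U_j$ is a nonnegative
$C^2$ function on a closed manifold. By Glaeser's inequality \cite{G63},
$|\nabla U_j|^2\le{\rm const}\cdot U_j$. So each $\sqrt{U_j}$ is Lipschitz, and
$\hat g$ is Lipschitz as a map into $(P,d_P)$.

Admissibility gives $g_*\mu_P\le C^2\mu_P$. Hence the open set
$\Omega=\hat g^{-1}(P^\circ)$ has full measure, and
${\rm vol}(B)\le{\rm const}\cdot\mu_P(\hat g(B))$ for compact $B\subset Z$.
Taking small balls, we see that the Jacobian of $\hat g$ is bounded below on
$\Omega$. Together with the Lipschitz bound, this gives
\begin{equation}
\|(D\hat g)^{-1}\|\le K\quad\hbox{on }\Omega.\label{inv}
\end{equation}
So $\hat g:\Omega\to P^\circ$ is a proper local diffeomorphism onto a convex
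set, and it splits into finitely many sheets. By (\ref{inv}) their inverses
extend to Lipschitz maps $h:(P,d_P)\to Z$ with $\hat g\circ h={\rm id}$. These
are bi-Lipschitz embeddings, and their images cover $Z$ because $\Omega$ is
dense. Any point $z$ near a given $z_0$ lies in one such image together with
$z_0$, so
\begin{equation}
{\rm dist}(z,z_0)\le K'\,d_P(\hat gz,\hat gz_0).\label{lower}
\end{equation}

{\it Step 2: the local form.} Fix $z_0$, put $J=I(\hat gz_0)$, and let $u$ be the
complementary coordinates at $\hat gz_0$. Let $j\in J$, and take a branch $h$
through $z_0$. The zero set of $U_j$ contains $h(F_j)$, which has Hausdorff
dimension $n-1$ in every neighbourhood of $z_0$. Zeros of $U_j$ are critical
points. If the Hessian at $z_0$ had rank at least two, the nearby zeros would
lie in a $C^1$ submanifold of codimension two. Hence
$U_j(z_0+v)=\lambda_j(v)^2+o(|v|^2)$ for a linear form $\lambda_j$. In root
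coordinates the increment of $\hat g$ is therefore
$(|\lambda_j(v)|,D(u\circ\hat g)v)+o(|v|)$. By (\ref{lower}), the $\lambda_j$
and the components of $D(u\circ\hat g)$ form a basis of linear forms.

We show that $U_j$ is the square of a $C^1$ function. (A related argument in
optimization appears in \cite{RB23}.) Choose coordinates $(s,w)$ at $z_0$ with
$ds=\lambda_j$. The equation $\partial_sU_j=0$ defines a $C^1$ hypersurface
$H=\{s=\gamma(w)\}$, on which $U_j$ attains its strict minimum in $s$. The
function $M(w)=U_j(\gamma(w),w)\ge0$ has gradient $\partial_wU_j(\gamma(w),w)$.
So it is $C^2$, with zero gradient and zero Hessian at $w=0$. For any
$\delta>0$, Taylor's formula for $M(w-\nabla M(w)/\delta)\ge0$ gives
$|\nabla M|^2\le2\delta M$ near $0$.

If $M(w)>0$ for arbitrarily small $w$, then $|\nabla\sqrt{U_j}|$ takes
arbitrarily small values at points of $H$ near $z_0$. By density it does so at
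points of $\Omega$ near $z_0$. This contradicts (\ref{inv}), since $\sqrt{U_j}$
is a root coordinate of $\hat g$. Thus $U_j$ and $\nabla U_j$ vanish on $H$ near
$z_0$. Taylor's formula in $s$ now gives $U_j=(s-\gamma)^2\alpha$ and
$\nabla U_j=(s-\gamma)\beta$, with $\alpha>0$ and $\beta$ continuous. The
function $G_j=(s-\gamma)\sqrt\alpha$ has gradient $\beta/(2\sqrt\alpha)$ off
$H$, so it is $C^1$. It satisfies $G_j^2=U_j$ and $dG_j(z_0)=\lambda_j$.

Consequently $(G_j,u\circ\hat g)$ is a $C^1$ chart at $z_0$, in which $\hat g$
takes the absolute values of the $G_j$. Let $x=\pi(z_0)$ and $i\in I(x)$. The
reflection $a_i\mapsto-a_i$ fixes $z_0$ and preserves $\hat g$, so in this chart
it only changes signs of the $G_j$. Its fixed set is a hypersurface, so it
changes exactly one sign, that of $G_{j(i)}$. Distinct $i$ give distinct $j(i)$.
Dividing by these reflections, we obtain a topological chart at $x$ and a root
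chart at $g(x)$ in which
\begin{equation}
g(\xi,\eta,u)=(\xi,|\eta|,u).\label{fold}
\end{equation}
Here $\xi_i\ge0$, $i\in I(x)$, define the facets through $x$, and the absolute
value is taken in each of the $|J|-|I(x)|$ components of $\eta$. In other words,
$g$ is a covering of the right-angled reflection orbifold $P$.

\smallskip
{\it Step 3: faces.} The tiling of $P$ that results is of the kind studied for
Coxeter groups in \cite{FT10}; we analyse it directly. By (\ref{fold}), $j(i)$
is the only index $j$ for which $\ell_j\circ g$ vanishes on $F_i$ near $x$. It
is therefore constant along $F_i$. So $g$ maps each face $E=\bigcap F_i$ onto
the face $E'=\bigcap F_{j(i)}$ of the same dimension, with the same local form.
Over $(E')^\circ$ this restriction is a covering with $k(E)\ge1$ sheets.
Replacing $g$ by an iterate, we may assume that $E''=E'$ for every face. The
number of sheets for $g^t$ is then $k_t(E)=k(E)k(E')^{t-1}$. Call an edge $e$
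{\it active} if $k_t(e)\to\infty$, that is, if $k(e')>1$.

{\it If no edge is active, then $g$ is injective.} Take a fixed vertex $v$. The
map $E\mapsto E'$ permutes the edges at $v$ and is idempotent, so it fixes them.
They have $k=1$, so $g$ maps each homeomorphically onto itself and fixes its
other endpoint. The graph of $P$ is connected, so this holds at every vertex,
and $E'=E$ for all faces.

Let $\kappa=\pi\circ h$ be an inverse branch with $\kappa(v)=v$. By
(\ref{fold}), the set $E\cap g^{-1}(E^\circ)$ is open and closed in
$g^{-1}(E^\circ)$, and $g$ is a local homeomorphism at each vertex. Since
$\kappa(E^\circ)$ is connected, $\kappa(E)\subset E$ whenever $\kappa$ fixes a
vertex of $E$. Applied to edges, this shows that $\kappa$ fixes every vertex.
Applied to facets, it gives $\kappa(\partial P)\subset\partial P$. So
$\kappa(P^\circ)$ is open and closed in $P^\circ$, and $\kappa$ is onto. As
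$g\circ\kappa={\rm id}$, $g$ is injective.

{\it A two-dimensional face $Q$ containing an active edge $e$ is a
quadrilateral, and the opposite edge is active.} Let $Q$ and $Q'$ have $b$ and
$b'$ sides. Realize $Q'$ as a right-angled polygon of constant curvature:
spherical for $b'=3$, a unit square for $b'=4$, and hyperbolic for $b'>4$. Pull
this metric back by $g^t$. By (\ref{fold}), $Q$ becomes a right-angled polygon
of the same curvature, with $k_t(Q)$ times the area. The Gauss--Bonnet theorem
gives
\begin{equation}
b-4=k_t(Q)\,(b'-4).
\end{equation}
Since $k_t(Q)\ge k_t(e)\to\infty$, we get $b=b'=4$. Then $Q$ is a flat rectangle
whose side lengths are the numbers $k_t$ of its edges. Opposite edges therefore
have equal $k_t$.

{\it If some edge is active, then $P$ is a prism.} Let $vv^*$ be active. Let $F$
and $F^*$ be the facets through $v$ and $v^*$, respectively, that do not contain
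this edge. For an edge $vw$ of $F$, the face spanned by $vw$ and $vv^*$ is a
quadrilateral $vww^*v^*$. Its edge $ww^*$ is active, and is the unique edge
leaving $F$ at $w$ and the unique edge leaving $F^*$ at $w^*\in F^*$.

Continue through the connected graph of $F$, and likewise through that of $F^*$.
The edges $ww^*$ then match the vertices of $F$ with those of $F^*$. The two
facets are disjoint, since $ww^*$ does not lie in $F^*$. Their vertices form a
set closed under adjacency, and so they are all the vertices of $P$. Any other
facet contains $w$ exactly when it contains $w^*$. Thus $P$ is combinatorially
$[0,1]\times F$.

These three statements show that a noninjective $g$ forces a prism. If $g$ is
expanding, every edge is active, because the curve $g^t(e)$ has $k_t(e)$ times
the length of $e'$. All two-dimensional faces are then quadrilaterals. The last
argument applies to $P$ and to each of its faces, and by induction $P$ is a
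cube.

\smallskip
{\it Step 4: existence.} On $[0,1]\times F$ take the logistic map times the
identity. On $[0,1]^n$ take the product of $n$ logistic maps, which is
expanding. Both preserve the statistical volume. Combinatorially equivalent
simple polytopes are diffeomorphic as manifolds with corners \cite{Wi13,D14}.
Such a diffeomorphism multiplies each $\ell_i$ by a smooth positive function, so
it is bi-Lipschitz for the statistical distances. Conjugating by it gives an
admissible $C^\infty$ map of $P$, expanding in the case of the cube.

The invariant measure of this map lifts to a smooth positive density on $Z$
that is unchanged by the reflections. Moser's flow \cite{M65}, built from the
Laplacian of $Z$, carries it to the normalized volume and commutes with the
reflections. A smooth function that is even in $a_i$ is a smooth function of
$a_i^2$ \cite{Wh43}, so the flow descends to diffeomorphisms of $P$. One more
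conjugation makes $\mu_P$ invariant. $\Box$

\medskip
Any two facets of $\Delta$ meet when $n\ge2$, so the interval is the only
simplex that is a prism. By Theorems 1 and 3, for $n\ge2$ no noninjective $C^2$
map with a nonatomic natural measure has $d'=d$. No such map even has an
invariant density comparable to $\prod p_i^{-1/2}$. This applies in particular
to every noninjective polynomial map of the simplex, including the folding maps
of \cite{L13}. Thus Johal's equality holds in all dimensions, but a smooth
folding map can realize it only for a coin. Theorem 2 shows that $C^2$ cannot be
weakened to Lipschitz in this statement.

Several questions remain. We do not know the exact smoothness, between Lipschitz
and $C^2$, at which the obstruction appears. Theorem 3 does not cover polytopes
that are not simple, and we have not treated the relation to box dimension
raised in \cite{J98}. It would also be interesting to find a counterpart of
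(\ref{map}) on density matrices for the distance of \cite{BC94}.

\begin{thebibliography}{99}
\bibitem{F22} R.A. Fisher, Proc. R. Soc. Edinburgh {\bf 42}, 321 (1922).
\bibitem{W81} W.K. Wootters, Phys. Rev. D {\bf 23}, 357 (1981).
\bibitem{BC94} S.L. Braunstein and C.M. Caves, Phys. Rev. Lett. {\bf 72}, 3439
(1994).
\bibitem{J98} R.S. Johal, {\it Statistical Distance For Chaotic Maps},
arXiv:chao-dyn/9804002.
\bibitem{GPL17} I.S. Gomez, M. Portesi and P.W. Lamberti, {\it Distinguishability
notion based on Wootters statistical distance: application to discrete maps},
arXiv:1610.07941.
\bibitem{V91} A.P. Veselov, Russian Math. Surveys {\bf 46}(5), 1 (1991).
\bibitem{HW88} M.E. Hoffman and W.D. Withers, Trans. Amer. Math. Soc. {\bf 308},
91 (1988).
\bibitem{L13} S. Luki\'c, {\it A note on the space of evolutionary operators in
population genetics and folding dynamics}, arXiv:1305.0151.
\bibitem{P08} G. Panti, Monatsh. Math. {\bf 154}, 247 (2008); arXiv:0705.0584.
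\bibitem{B76} H. Busemann, Proc. Sympos. Pure Math. {\bf 28}, 131 (1976).
\bibitem{K14} L.V. Kovalev, Conform. Geom. Dyn. {\bf 18}, 110 (2014).
\bibitem{G96} H. Groemer, {\it Geometric Applications of Fourier Series and
Spherical Harmonics} (Cambridge University Press, 1996).
\bibitem{S14} A. Smith, Ann. Appl. Probab. {\bf 24}, 114 (2014).
\bibitem{H81} J.E. Hutchinson, Indiana Univ. Math. J. {\bf 30}, 713 (1981).
\bibitem{OU41} J.C. Oxtoby and S.M. Ulam, Ann. of Math. {\bf 42}, 874 (1941).
\bibitem{DJ91} M.W. Davis and T. Januszkiewicz, Duke Math. J. {\bf 62}, 417
(1991).
\bibitem{G63} G. Glaeser, Ann. Inst. Fourier {\bf 13}(2), 203 (1963).
\bibitem{RB23} Q. Rebjock and N. Boumal, {\it Fast convergence to non-isolated
minima: four equivalent conditions for $C^2$ functions}, arXiv:2303.00096.
\bibitem{FT10} A. Felikson and P. Tumarkin, Trans. Amer. Math. Soc. {\bf 362},
847 (2010).
\bibitem{Wi13} M. Wiemeler, Math. Z. {\bf 273}, 1063 (2013).
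\bibitem{D14} M.W. Davis, Michigan Math. J. {\bf 63}, 401 (2014).
\bibitem{M65} J. Moser, Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).
\bibitem{Wh43} H. Whitney, Duke Math. J. {\bf 10}, 159 (1943).
\end{thebibliography}
\end{document}
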